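\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\GG}{{\mathbb{G}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cX}{{\mathcal{X}}}
\newcommand{\Ch}{{\mathsf{C}}}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\OO}{\operatorname{O}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\St}{{\operatorname{St}}}
\newcommand{\Tot}{\operatorname{Tot}}

\let\eps=\varepsilon
\let\lra=\longrightarrow

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newtheorem{thmA}{Theorem}
\newtheorem{corA}[thmA]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

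\begin{document}

\title[The Friedlander--Milnor conjecture in low degrees]
{The Friedlander--Milnor conjecture in low degrees for exceptional groups
and spin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Friedlander--Milnor conjecture predicts that the group of points of an
algebraic group over an algebraically closed field has the same mod~$\ell$
homology as the classifying space of the algebraic group. For classical groups
it is known in a stable range. In characteristic different from~$2$ we prove it
for the groups of types $E_6$, $E_7$ and $E_8$ in all degrees up to~$7$, and in
degree~$8$ when $\ell\ne3$. We also prove it for $F_4$ up to degree~$5$ and for
$\Spin_{2r}$ in degrees below $3r/2$.
\par
It follows that the conjecture holds for every simple group in all degrees up to
its rank, with the possible exception of $E_8$ in degree~$8$ for $\ell=3$. The
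main tool is a connectivity estimate for diagrams of Levi subgroups in which
some simple factors are made discrete while the others remain algebraic.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and statement of results}
In this paper we determine the homology with finite coefficients of the
exceptional algebraic groups, regarded as abstract groups, in a range of
degrees.
\par
Let $k$ be an algebraically closed field of characteristic $p\ge0$ and let
$\ell\ne p$ be a prime. For a linear algebraic group $G$ over $k$ we write
$G^\delta$ for the discrete group $G(k)$. There is a natural \emph{comparison
map}
$$\eta_d:H_d(G^\delta;\FF_\ell)\lra H_d(BG;\FF_\ell),$$
whose target is the dual of the \'etale cohomology of the classifying space
of~$G$. For $k=\CC$ this is the homology of the classifying space of the Lie
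group $G(\CC)$. The \emph{Friedlander--Milnor conjecture} (FM conjecture)
\cite{Mi83,FM84} asserts that $\eta_d$ is an isomorphism for all $d$. We say
that it \emph{holds for $G$ in degree $d$} if $\eta_d$ is an isomorphism. See
\cite[Ch.~5]{Kn01} for a survey.
\medskip

Let us recall what is known. The conjecture holds for solvable groups, and for
all $G$ when $k=\overline\FF_p$ \cite{Mi83,FM84}. In degree~$2$ it follows from
the theory of central extensions (see \cite{SW77,Mi83}). Suslin
\cite{Su83,Su84} proved it for the infinite general linear group, and Karoubi
\cite{Ka83,Ka84} for the infinite orthogonal and symplectic groups. Homological
stability then gives the conjecture for the classical groups in a range. Thus it
holds for $\GL_n$ in degrees below $(5n+2)/3$ by
Galatius--Kupers--Randal-Williams \cite{GKR}, and for $\OO_n$ in degrees below
$n$ by Sah \cite{Sa86} and Cathelineau \cite{Ca07}. For $\SO_{2r}$ and odd
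$\ell$ the results of \cite{Ca07} reach only to about degree~$r$.

The exceptional groups belong to no stable family, and for them we know of no
published result over $\CC$ beyond degree~$2$. (The preprint \cite{Am15} claims
the full conjecture over $\CC$. To our knowledge it has not been published, and
we make no use of it.) Our main result is the following (see
Theorems~\ref{thm:seven} and~\ref{thm:eight}):

\begin{thmA}[FM conjecture for exceptional groups]   \label{thm:A}
 Let $p\ne2$ and let $G$ be a simple algebraic group over $k$ of exceptional
 type. Then the FM conjecture holds for $G$ in all degrees $d\le d(G)$, where
 $$\begin{array}{c|ccccc}
   G& G_2& F_4& E_6& E_7& E_8\\ \hline
   d(G)& 3& 5& 7& 7& 7
 \end{array}$$
 If $\ell\ne3$, it also holds for $E_6$, $E_7$ and $E_8$ in degree~$8$.
\end{thmA}

The proof requires more information on the Levi subgroups of type $D$ than is
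provided by \cite{Ca07}. In Theorem~\ref{thm:spin} we show:

\begin{thmA}[FM conjecture for spin groups]   \label{thm:B}
 Let $p\ne2$ and let $G$ be simple of type $D_r$, $r\ge4$. Then the FM
 conjecture holds for $G$ in degree $d$ whenever $d\le r+2$ or $d<3r/2$.
\end{thmA}

Together with the known results for the other classical groups, this gives a
range which is uniform in the type.

\begin{corA}   \label{cor:C}
 Let $p\ne2$ and let $G$ be a simple algebraic group over $k$ of rank $r$. Then
 the FM conjecture holds for $G$ in all degrees $d\le r$, except possibly when
 $G=E_8$, $d=8$ and $\ell=3$.
\end{corA}

Over the complex numbers we can also read off the integral homology.

\begin{corA}   \label{cor:D}
 Let $G$ be the simply connected complex group of type $E_6$, $E_7$ or $E_8$.
 For $1\le d\le6$ the group $H_d(G^\delta;\ZZ)$ is the direct sum of a
 $\QQ$-vector space and its torsion subgroup. The latter is $\QQ/\ZZ$ for $d=3$,
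 is $\ZZ/2\ZZ$ for $d=6$, and is zero otherwise.
\end{corA}

We now describe the method. The action of $G^\delta$ on its building expresses
$H_*(G^\delta)$ through the homology of the proper Levi subgroups and the
homology of $G^\delta$ with coefficients in the Steinberg module. A direct
induction along these lines stops almost at once: every exceptional group has a
maximal Levi subgroup with a factor of type $A_1$, and for that factor the
results above end in degree~$3$. We show that the unknown classes coming from
such a factor cancel between the various Levi subgroups in which it occurs. For
this we pass from the discrete Levi subgroups to the algebraic ones in steps,
changing one simple factor at a time. The effect of each step is bounded in
terms of the Dynkin diagram (Theorem~\ref{thm:cube}).

For the Steinberg module we use the vanishing theorem of Ash--Putman--Sam
\cite{APS18}, and in low degrees the resolution ending in its tensor square. This
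resolution comes from the work of Miller--Nagpal--Patzt \cite{MNP20} and
Miller--Patzt--Putman \cite{MPP}. We combine it with the invariant pairing on
the Steinberg module studied for $\GL_n$ in \cite{GKR}.
\medskip

We stress that our results are partial ones: we do not prove the FM conjecture
in all degrees for any simple group. The hypothesis $p\ne2$ is inherited from
\cite{Ka83,Ka84,Ca07}. The exclusion of $\ell=3$ in degree~$8$ is caused by
triality, see Remark~\ref{rem:three}.

\medskip
\noindent \textbf{Structure of the paper:}
Section~\ref{sec:exotic} introduces the groups which measure the failure of the
conjecture and states the results on classical groups that we use.
Section~\ref{sec:cube} contains the connectivity estimate, and
Section~\ref{sec:St} the vanishing results for the Steinberg module.
Theorem~\ref{thm:B} is proved in Section~\ref{sec:spin}, and
Theorem~\ref{thm:A} and the two corollaries in Section~\ref{sec:exc}.

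\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Exotic homology}   \label{sec:exotic}
In this section we fix notation and record the formal properties of the
comparison map. From now on $p\ne2$, and homology has coefficients in $\FF_\ell$
unless others are shown. A chain complex is \emph{$m$-connective} if its
homology vanishes in all degrees less than~$m$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Partially discrete groups}
Let $G$ be a linear algebraic group and $H$ a closed normal subgroup. We write
$G[H]$ for the group scheme which is the disjoint union of the cosets of $H$
in~$G$. Thus $G[1]=G^\delta$ and $G[G]=G$. If $G\le G'$ and $H\le H'$, with $H'$
closed and normal in $G'$, then inclusion defines a morphism $G[H]\to G'[H']$.

For a disjoint union $X$ of varieties $X_\alpha$, let $\Ch(X)$ be the direct sum
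of the duals of the \'etale cochain complexes $R\Gamma(X_\alpha,\FF_\ell)$. We
use Godement resolutions, so that $\Ch$ is a functor. For a group scheme
$\Gamma$ of the form $G[H]$, let $\Ch(B\Gamma)$ be the total complex obtained by
applying $\Ch$ to the nerve of~$\Gamma$. Then $\Ch(BG^\delta)$ computes group
homology, and $\Ch(BG^\delta)\to\Ch(BG)$ induces the comparison map. When
$k=\CC$ the reader may regard $\Gamma$ as a Lie group, possibly with uncountably
many components, and use singular chains on its classifying space throughout.

We use two standard facts, both natural in the groups involved.
\begin{itemize}
 \item[(K)] $\Ch(B(\Gamma\times\Gamma'))\simeq\Ch(B\Gamma)\otimes\Ch(B\Gamma')$,
  by the K\"unneth formula.
 \item[(O)] If $\Gamma_0$ is an open normal subgroup of $\Gamma$ with quotient
  $\Delta$, then $\Ch(B\Gamma)$ is quasi-isomorphic to the complex of homotopy
  orbits $\Ch(B\Gamma_0)_{h\Delta}$.
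\end{itemize}
Note that passing to homotopy orbits preserves $m$-connectivity.

\begin{defn}
 Let $\cX(G)$ be the homotopy fibre of $\Ch(BG^\delta)\to\Ch(BG)$. We call
 $\Xi_d(G):=H_d(\cX(G))$ the \emph{exotic homology} of $G$, and write $e(G)$ for
 the least $d$ with $\Xi_d(G)\ne0$, or $\infty$ if there is none.
\end{defn}

By the exact sequence
$$\cdots\lra\Xi_d(G)\lra H_d(G^\delta)\buildrel{\eta_d}\over\lra H_d(BG)
  \lra\Xi_{d-1}(G)\lra\cdots$$
the FM conjecture holds for $G$ in all degrees $d<e(G)$. Inner automorphisms
act trivially on $\Xi_*(G)$, as the usual simplicial homotopy is defined on both
nerves.

\begin{lem}   \label{lem:ext}
 Let $H$ be a closed normal subgroup of a linear algebraic group $G$.
 \begin{enumerate}
  \item[\rm(a)] If $G/H$ is finite, there is a spectral sequence
   $H_i(G/H;\Xi_j(H))\Rightarrow\Xi_{i+j}(G)$.
  \item[\rm(b)] If $G$ is connected and $H$ is finite, then $e(G)=e(G/H)$, and
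   $\Xi_d(G)\to\Xi_d(G/H)$ is bijective for $d\le e(G)$.
  \item[\rm(c)] If $G$ is connected reductive and $H=[G,G]$, then
   $\Ch(BG[H])\to\Ch(BG)$ is a quasi-isomorphism. Moreover $e(H)=e(G)$, and
   $\Xi_d(H)\to\Xi_d(G)$ is bijective for $d\le e(G)$.
 \end{enumerate}
\end{lem}

\begin{proof}
Consider the maps $\Ch(BG^\delta)\to\Ch(BG[H])\to\Ch(BG)$. By~(O) the fibre of
the first one is $\cX(H)_{h\Delta}$, where $\Delta=(G/H)^\delta$. In case~(a)
the second map is the identity, and the claim follows.

Let $G$ be connected. Then it acts trivially on $H_*(BH)$. Since
$BG[H]\to B\Delta$ is the pullback of $BG\to B(G/H)$, there is a relative Leray
spectral sequence with $E^2_{i,j}=\Xi_i(G/H)\otimes H_j(BH)$ which converges to
the homology of the fibre of the second map. In case~(b) the first map is the
identity, and the claim follows. In case~(c) the group $G/H$ is a torus, so
$\Xi_*(G/H)=0$ and the second map is a quasi-isomorphism. Hence
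$\cX(G)\simeq\cX(H)_{h\Delta}$. Finally $\Delta$ acts trivially on $\Xi_*(H)$,
because $G=H\cdot Z(G)$.
\end{proof}

Purely inseparable isogenies change neither the group of points nor \'etale
cohomology. So by Lemma~\ref{lem:ext}(b), if $G$ is simple of rank $r$ with
Dynkin diagram $K$, then
$$\eps(K):=e(G)-r$$
depends only on $K$ (and on $k$ and $\ell$). We call it the \emph{excess}
of~$K$. Our theorems are lower bounds for the excess.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Classical groups}
We start from the following consequences of known theorems.

\begin{prop}   \label{prop:known}
 We have:
 \begin{enumerate}
  \item[\rm(a)] $\eps(A_m)\ge(2m+7)/3$. In particular $\eps(A_m)$ is at least
   $3$, $4$, $5$ for $m\ge1$, $m\ge2$, $m\ge3$ respectively, and
   $2\eps(A_m)\ge m+5$.
  \item[\rm(b)] $e(\OO_n)\ge n$. Hence $e(\Spin_{2m+1})\ge2m+1$ and
   $\eps(B_m)\ge m+1$.
  \item[\rm(c)] $\eps(C_m)\ge2$ for $m\ge3$.
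 \end{enumerate}
\end{prop}

\begin{proof}
Let $G_n$ be one of $\GL_n$, $\OO_n$, $\Sp_{2n}$. The cohomology of $BG_n$ is
that of the classifying space of the corresponding complex group (see
\cite{FM84}). It is detected on a maximal torus or, for $\OO_n$ and $\ell=2$, on
the finite group of diagonal matrices. These subgroups have no exotic homology.
So all maps $\eta_d$ for $G_n$ are surjective, and $\Xi_d(G_n)=\ker\eta_d$.

By \cite{Su83,Su84} and \cite{Ka83,Ka84}, the space
$\varinjlim_n H_d(G_n^\delta)$ is isomorphic to $H_d(B\mathrm{U})$,
$H_d(B\mathrm{O})$ or $H_d(B\mathrm{Sp})$ respectively. So it has the same
finite dimension as $\varinjlim_n H_d(BG_n)$, and thus
$\varinjlim_n\Xi_d(G_n)=0$. It follows that $\Xi_d(G_n)=0$ whenever
$H_d(G_j^\delta)\to H_d(G_{j+1}^\delta)$ is injective for all $j\ge n$. We now
quote the stability theorems.

By \cite[Thm.~F(iii)]{GKR}, $H_i(\GL_j(k),\GL_{j-1}(k);\FF_\ell)=0$ for
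$i<5j/3$. Hence $\Xi_d(\GL_{m+1})=0$ for $d+1<5(m+2)/3$, and~(a) follows by
Lemma~\ref{lem:ext}(c).

By \cite{Ca07} (and \cite{Sa86} for $k=\CC$), the map
$H_d(\OO_j(k);\ZZ)\to H_d(\OO_{j+1}(k);\ZZ)$ is bijective for $d<j$. This gives
$e(\OO_n)\ge n$. The rest of~(b) holds as $\SO_{2m+1}$ is a direct factor of
$\OO_{2m+1}$.

Finally, $H_d(\Sp_{2j}(k);\ZZ)\to H_d(\Sp_{2j+2}(k);\ZZ)$ is bijective for
$d\le j-1$ by \cite[Thm.~3.9]{Es13}, and for $3\le d\le j+1$ by
\cite[Thm.~1.3]{SS}. This gives~(c).
\end{proof}

Part~(c) is used only for $F_4$ and for type $C$ in Corollary~\ref{cor:C}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{From discrete to algebraic Levi subgroups}   \label{sec:cube}
We compare the diagram of all standard Levi subgroups of a semisimple group with
its discrete version, through a sequence of intermediate diagrams.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
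\subsection{The cube of Levi subgroups}
Let $G$ be semisimple and simply connected, of rank $r\ge0$. Fix a maximal torus
$T$ and a Borel subgroup $B\ge T$. Let $W$ be the Weyl group and $S$ the set of
simple roots, viewed as the nodes of the Dynkin diagram and numbered as in
Bourbaki. For $I\subseteq S$ let $P_I$ and $L_I$ be the standard parabolic and
Levi subgroups, and set
$$G_I:=[L_I,L_I],\qquad T_I:=\prod_{\alpha\in I}\alpha^\vee(\GG_m).$$
Then $L_I=G_I\rtimes T_{S\setminus I}$. The group $G_I$ is simply connected, and
is the direct product of the groups $G_K$ with $K$ a connected component of~$I$.
We write $\nu(I)$ for the number of positive roots of $G_I$, and $\partial I$
for the set of nodes outside $I$ which are joined to a node of $I$. We put
$I^\perp:=S\setminus(I\cup\partial I)$.

A \emph{cube} is a functor $F$ from the subsets of $S$, ordered by inclusion, to
chain complexes. Its total complex $\Tot_I F(I)$ is the iterated mapping cone,
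in which $F(I)$ is shifted up by $|S\setminus I|$. By the Solomon--Tits theorem
there is an exact sequence
\begin{equation}   \label{eq:ST}
 0\to\St\to\FF_\ell[G^\delta/B^\delta]\to\cdots\to
 \bigoplus_{|I|=r-1}\FF_\ell[G^\delta/P_I^\delta]\to\FF_\ell\to0,
\end{equation}
where $\St$ is the \emph{Steinberg module} of $G^\delta$ over $\FF_\ell$. Let
$t(G)$ be the least $j$ such that $H_j(G^\delta;\St)\ne0$, or $\infty$ if there
is none.

\begin{lem}   \label{lem:ends}
 The complex $\Tot_I\Ch(BL_I^\delta)$ has homology $H_{d-r}(G^\delta;\St)$ in
 degree $d$. The complex $\Tot_I\Ch(BL_I)$ is $(r+2\nu(S))$-connective.
\end{lem}

\begin{proof}
The unipotent radical of $P_I$ is an iterated extension of additive groups, so
it is $\FF_\ell$-acyclic both as a discrete and as an algebraic group. We may
therefore replace $L_I$ by $P_I$ in both cubes. The first claim now follows
from~(\ref{eq:ST}) and Shapiro's lemma.

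For the second, $\Ch(BP_I)$ is naturally quasi-isomorphic to the total complex
of the Borel construction $n\mapsto\Ch(G^n\times G/P_I)$. By the K\"unneth
formula it is enough to show that $\Tot_I\Ch(G/P_I)$ is
$(r+2\nu(S))$-connective. For $x\in W$ let $S_x$ be the set of simple roots
which $x$ sends to positive roots. Then $H_*(G/P_I)$ has a basis of Schubert
classes indexed by the $x$ with $I\subseteq S_x$. For $I\subseteq J$ the class
of $x$ maps to the class of $x$ in $H_*(G/P_J)$ if $J\subseteq S_x$, and to zero
otherwise. So the cube of homology groups is a direct sum over $x\in W$, and the
summand for $x$ is constant on the subsets of $S_x$ and zero elsewhere. Its
total complex is acyclic unless $S_x=\emptyset$. This leaves only the longest
element, which contributes in degree $2\nu(S)+r$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Changing one simple factor at a time}
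Connected subsets of $S$ are understood to be non-empty.

\begin{defn}
 A set $\cA$ of connected subsets of $S$ is \emph{closed} if every connected
 subset which contains a member of $\cA$ lies in $\cA$. For such $\cA$ and
 $I\subseteq S$ we set
 $$L_I^\cA:=L_I\Big[\prod_K G_K\Big],$$
 where $K$ runs over the components of $I$ which lie in $\cA$. The
 \emph{weight} of $I$ is
 $$w(I):=2\nu(I^\perp)+\sum_K\eps(K),$$
 where now $K$ runs over all components of $I$. We write $w(\cA)$ for the least
 weight of a subset of $S$ having no component in $\cA$.
\end{defn}

Let $I\subseteq J$. As $\cA$ is closed, a component of $I$ lying in $\cA$ is
contained in a component of $J$ lying in $\cA$. So inclusion defines a morphism
$L_I^\cA\to L_J^\cA$, and $I\mapsto\Ch(BL_I^\cA)$ is a cube.

\begin{thm}   \label{thm:cube}
 For every closed set $\cA$, the complex $\Tot_I\Ch(BL_I^\cA)$ is
 $(r+w(\cA))$-connective.
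\end{thm}

\begin{proof}
We use induction on $r$ and, for fixed $G$, descending induction on $|\cA|$.
If $\cA$ contains all connected subsets, which is automatic for $r=0$, then
$L_I^\cA=L_I[G_I]$ and $w(\cA)=w(\emptyset)=2\nu(S)$. Here the claim follows
from Lemmas~\ref{lem:ext}(c) and~\ref{lem:ends}.

Otherwise let $K$ be maximal among the connected subsets not in $\cA$. Then
$\cA':=\cA\cup\{K\}$ is closed and $w(\cA')\ge w(\cA)$. Let $F(I)$ be the
homotopy fibre of $\Ch(BL_I^\cA)\to\Ch(BL_I^{\cA'})$. By induction it is enough
to show that $\Tot_I F(I)$ is $(r+w(\cA))$-connective.

We have $L_I^\cA=L_I^{\cA'}$ unless $K$ is a component of $I$, that is, unless
$I=K\cup J$ with $J\subseteq K^\perp$. For such $J$ let $M_J$ be the standard
Levi subgroup of type $J$ of the semisimple group $G_{K^\perp}$. Then
$L_{K\cup J}=(G_K\times M_J)\rtimes T_{\partial K}$. The members of $\cA$
contained in $K^\perp$ form a closed set $\cA_0$ for $G_{K^\perp}$, and
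$$L_{K\cup J}^{\cA}=(G_K^\delta\times M_J^{\cA_0})\rtimes\Delta,\qquad
  L_{K\cup J}^{\cA'}=(G_K\times M_J^{\cA_0})\rtimes\Delta,$$
where the discrete group $\Delta:=T_{\partial K}^\delta$ does not depend on~$J$.
Also $|S\setminus(K\cup J)|=|\partial K|+|K^\perp\setminus J|$. So by~(O)
and~(K), $\Tot_I F(I)$ is obtained by taking homotopy orbits under $\Delta$, and
shifting up by $|\partial K|$, from a complex which is quasi-isomorphic to
$$\cX(G_K)\otimes\Tot_{J\subseteq K^\perp}\Ch(BM_J^{\cA_0}).$$

The first factor is $(|K|+\eps(K))$-connective. By induction on the rank, the
second is $(|K^\perp|+w_0(J))$-connective for some $J\subseteq K^\perp$ with no
component in $\cA$, where $w_0$ denotes the weight computed in the diagram
$K^\perp$. Since $(K\cup J)^\perp=K^\perp\cap J^\perp$, we have
$\eps(K)+w_0(J)=w(K\cup J)$. As $|K|+|\partial K|+|K^\perp|=r$, it follows that
$\Tot_I F(I)$ is $(r+w(K\cup J))$-connective. No component of $K\cup J$ lies in
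$\cA$, so $w(K\cup J)\ge w(\cA)$, as required.
\end{proof}

We will apply the theorem in the following form.

\begin{cor}   \label{cor:cube}
 We have:
 \begin{enumerate}
  \item[\rm(a)] $t(G)\ge\min\{w(I)\mid I\subseteq S\}$.
  \item[\rm(b)] Let $K\subseteq S$ be such that all subsets of $S$ containing
   $K$ are connected. Let $\tau$ be an integer with $t(G)\ge\tau$ and
   $w(I)\ge\tau+1$ for all $I\not\supseteq K$. Then
   $$\Tot_{K\subseteq I\subseteq S}\,\cX(L_I)\quad
     \text{is $(r+\tau)$-connective.}$$
 \end{enumerate}
\end{cor}

\begin{proof}
For~(a) take $\cA$ to be empty and use Lemma~\ref{lem:ends}. For~(b) let $\cA$
consist of the subsets containing $K$. This is a closed set, and $I$ has a
component in $\cA$ if and only if $I\supseteq K$. So $w(\cA)\ge\tau+1$. The
fibre of $\Ch(BL_I^\delta)\to\Ch(BL_I^\cA)$ is acyclic if $I\not\supseteq K$,
and is naturally quasi-isomorphic to $\cX(L_I)$ if $I\supseteq K$, by
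Lemma~\ref{lem:ext}(c). Thus the complex in~(b) is the fibre of
$$\Tot_I\Ch(BL_I^\delta)\lra\Tot_I\Ch(BL_I^\cA).$$
The source is $(r+\tau)$-connective by Lemma~\ref{lem:ends}, and the target is
$(r+\tau+1)$-connective by Theorem~\ref{thm:cube}.
\end{proof}

\begin{rem}   \label{rem:use}
 (a) For $K=S$ the conclusion of Corollary~\ref{cor:cube}(b) reads
 $\eps(S)\ge\tau$. For $|K|=r-1$ it implies that $\Xi_d(L_K)\to\Xi_d(G)$ is
 injective for $d<|K|+\tau$.
 \par
 (b) Suppose that $I\ne\emptyset$ and that all components of $I$ have excess at
 least~$3$. Then $w(I)\ge5$, unless $I$ is connected and $I^\perp=\emptyset$. In
 that case $w(I)=\eps(I)$.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Homology of the Steinberg module}   \label{sec:St}
To apply Corollary~\ref{cor:cube}(b) we need lower bounds for $t(G)$ which do
not involve the unknown excess of $S$. We keep the notation of
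Section~\ref{sec:cube}.

Let $a\in\St$ be the class of the apartment of $T$. For $I\subseteq S$ let
$\St_I$ be the $L_I^\delta$-submodule of $\St$ generated by $a$. By
\cite[Prop.~1.1]{Re91} this is the Steinberg module of $L_I^\delta$, and the
restriction of $\St$ to $P_I^\delta$ is induced from it. We put
$$\Sigma_j(I):=H_j(L_I^\delta;\St_I).$$
For $J\subseteq I$ the inclusions induce maps $\Sigma_j(J)\to\Sigma_j(I)$. By
the Hochschild--Serre spectral sequence, $\Sigma_j(I)=0$ for $j<t(G_I)$.

\begin{lem}   \label{lem:gen}
 Let $I\subseteq S$ and $0\le j<|I|$. Assume that for $1\le i\le j$ we have
 $\Sigma_{j-i}(J)=0$ for all non-empty $J\subset I$ with $|J|=|I|-1-i$. Then
 $\Sigma_j(I)$ is spanned by the images of the $\Sigma_j(J)$ with $J\subset I$
 and $|J|=|I|-1$.
\end{lem}

\begin{proof}
Put $n=|I|$ and $L=L_I^\delta$. Tensor the sequence~(\ref{eq:ST}) for $L_I$ with
$\St_I$. This gives a resolution
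$$0\to R_n\to R_{n-1}\to\cdots\to R_0\to\St_I\to0.$$
Here $R_n=\St_I\otimes\St_I$, and for $i<n$ the module $R_i$ is the sum of the
modules induced from the $L_J^\delta$-modules $\St_J$, for $J\subset I$ with
$|J|=n-1-i$. Consider the spectral sequence
$E^1_{i,q}=H_q(L;R_i)\Rightarrow\Sigma_{i+q}(I)$. By Shapiro's lemma,
$$E^1_{i,q}=\bigoplus_{|J|=n-1-i}\Sigma_q(J)\qquad\text{for }i<n.$$
We must show that $E^2_{i,j-i}=0$ for $1\le i\le j$. This holds by assumption,
except possibly for the term $E^2_{n-1,0}$, which belongs to $J=\emptyset$.

Let $\mathcal C$ be the set of chambers of the building of $L_I$. For
$y\in\St_I\subseteq\FF_\ell[\mathcal C]$ write $y(c)$ for the coefficient of
$c\in\mathcal C$. We have $R_{n-1}=\FF_\ell[\mathcal C]\otimes\St_I$, and its
space of coinvariants $\Sigma_0(\emptyset)$ is identified with $\FF_\ell$ by
$c\otimes y\mapsto y(c)$. So $d^1:E^1_{n,0}\to E^1_{n-1,0}$ is the pairing
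$$x\otimes y\longmapsto\sum_{c\in\mathcal C}x(c)\,y(c).$$
Let $u\in B\cap L_I$ be a regular unipotent element of $L_I$. If $c$ and
$u^{-1}c$ both lie in the apartment of $T$, then they are equal by the Bruhat
decomposition. Since $u$ lies in a unique Borel subgroup of $L_I$, the
apartments $a$ and $ua$ therefore share exactly one chamber. Hence
$d^1(a\otimes ua)=\pm1$, and $E^2_{n-1,0}=0$.
\end{proof}

\begin{prop}   \label{prop:St}
 Let $G$ be simple and simply connected of rank $r\ge2$.
 \begin{enumerate}
  \item[\rm(a)] We have $t(G)\ge2$, and $t(G)\ge3$ unless $G$ has type $G_2$.
  \item[\rm(b)] If $G$ has type $D_6$, then $t(G)\ge4$.
  \item[\rm(c)] If $G$ has type $D_r$, then $t(G)\ge\lfloor r/2\rfloor$.
 \end{enumerate}
\end{prop}

\begin{proof}
(a) In the diagram $A_1$ the empty set has weight $2$, and the full set has
weight at least $3$ by Proposition~\ref{prop:known}. So by
Corollary~\ref{cor:cube}(a) we have $\Sigma_0(I)=\Sigma_1(I)=0$ for $|I|=1$.
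Lemma~\ref{lem:gen} and induction on $|I|$ extend this to all $I\ne\emptyset$.

In the diagrams $A_1\times A_1$, $A_2$ and $B_2$ all subsets have weight at
least~$3$, again by Proposition~\ref{prop:known}. Thus if $G$ is not of type
$G_2$, then $\Sigma_2(I)=0$ for $|I|=2$. Lemma~\ref{lem:gen} and induction
extend this to all $I$ with $|I|\ge2$.

(b) By the proof of~(a), the hypothesis of Lemma~\ref{lem:gen} holds for $j=3$
and all $I$ with $|I|\ge4$. So $\Sigma_3(S)$ is spanned by the images of the
$\Sigma_3(J)$ with $|J|=3$. We show that these images vanish.

Let $I$ have at least two components, all of type $A$. In the diagram $I$ the
empty set has weight at least~$4$, and all other subsets have weight at least
$5$ by Remark~\ref{rem:use}(b). Hence $\Sigma_3(I)=0$ by
Corollary~\ref{cor:cube}(a). This deals with every $J$ contained in such an $I$.
It covers the disconnected $J$, the set $\{1,2,3\}$ (add the node $5$), and the
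sets $\{3,4,5\}$, $\{3,4,6\}$, $\{4,5,6\}$ (add the node $1$). Only
$J=\{2,3,4\}$ remains. An element of $N_G(T)$ conjugates $L_J$ to
$L_{\{1,2,3\}}$, and it sends $a$ to $\pm a$. So $\Sigma_3(J)$ and
$\Sigma_3(\{1,2,3\})$ have the same image in $\Sigma_3(S)$.

(c) By \cite[Thm.~1.1]{APS18}, $H_j(\SO_{2r}(k);\St)=0$ for $r\ge2j+2$. The
kernel of the surjection $\Spin_{2r}(k)\to\SO_{2r}(k)$ is central and acts
trivially on $\St$. So the Hochschild--Serre spectral sequence gives the same
vanishing for $\Spin_{2r}(k)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Spin groups}   \label{sec:spin}
Here we prove Theorem~\ref{thm:B}, which we restate in terms of the excess
together with an improvement for $r=5$. We show that in the relevant range the
map from the exotic homology of $\Spin_{2r}$ to that of $\Spin_{2r+2}$ is both
injective and zero.

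\begin{thm}   \label{thm:spin}
 For $r\ge4$ we have $\eps(D_r)\ge\max\{3,\lceil r/2\rceil\}$. Moreover
 $\eps(D_5)\ge4$.
\end{thm}

\begin{proof}
We argue by induction on $r$. Put $\tau=4$ if $r=5$, and
$\tau=\max\{3,\lceil r/2\rceil\}$ otherwise. Let $n=r+1$ and $G=\Spin_{2n}$, and
let $K=\{2,\ldots,n\}$, so that $G_K=\Spin_{2r}$. By
Proposition~\ref{prop:St} we have $t(G)\ge\tau$. We claim that $w(I)\ge\tau+1$
for all $I\not\supseteq K$.

This is clear for $I=\emptyset$, so let $I\ne\emptyset$. A component $J$ of $I$
either has type $A$, and then $|\partial J|\le3$, or has type $D_m$ with
$4\le m\le n-2$, and then $|\partial J|=1$. At most one component is of the
second kind, and if it is all of $I$ then $1\in I^\perp$. By
Proposition~\ref{prop:known}(a) and induction, all components have excess at
least~$3$. So by Remark~\ref{rem:use}(b), either $w(I)\ge5$, or $I$ has type
$A_m$ with $m\ge n-3$ and $w(I)=\eps(A_m)$. Hence $w(I)\ge4$, and $w(I)\ge5$ if
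$n\ge6$.

Next, we have $n\le|I^\perp|+\sum_J(|J|+|\partial J|)$, with $J$ running over
the components of $I$, and $\nu(I^\perp)\ge|I^\perp|$. Therefore
$$2w(I)-n\ \ge\ 3|I^\perp|+\sum_J\big(2\eps(J)-|J|-|\partial J|\big).$$
A component of type $A$ contributes at least $2$ to the sum, by
Proposition~\ref{prop:known}(a). A component of type $D$ contributes at least
$-1$, by induction. If such a component occurs, then there is also one of type
$A$, or else $I^\perp\ne\emptyset$. So the right hand side is positive, and
$w(I)\ge\lfloor n/2\rfloor+1=\lceil r/2\rceil+1$. The claim is proved.

Now suppose that $d:=e(\Spin_{2r})$ is less than $r+\tau$. By
Lemma~\ref{lem:ext}(c) and Remark~\ref{rem:use}(a), the map
$$\Xi_d(\Spin_{2r})\cong\Xi_d(L_K)\lra\Xi_d(\Spin_{2r+2})$$
is injective. It factors through $\Xi_d(\Spin_{2r+1})$, which vanishes by
Proposition~\ref{prop:known}(b) since $d\le2r$. So $\Xi_d(\Spin_{2r})=0$,
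contrary to the choice of~$d$.
\end{proof}

The same argument gives a bound for $\Sp_6$ that will be needed for $F_4$.

\begin{lem}   \label{lem:C3}
 We have $\eps(C_3)\ge3$.
\end{lem}

\begin{proof}
Let $G=\Sp_8$ and $K=\{2,3,4\}$. The components of a subset $I\not\supseteq K$
have type $A$ or $B_2$, so excess at least $3$. The only connected such $I$ with
$I^\perp=\emptyset$ are $\{2,3\}$ and $\{1,2,3\}$, of types $A_2$ and $A_3$. So
$w(I)\ge4$ in all cases, and $t(G)\ge3$ by Proposition~\ref{prop:St}. By
Remark~\ref{rem:use}(a), $\Xi_d(L_K)$ embeds in $\Xi_d(\Sp_8)$ for $d\le5$. The
latter vanishes by Proposition~\ref{prop:known}(c).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Exceptional groups}   \label{sec:exc}
In this section we prove Theorem~\ref{thm:A} and deduce
Corollaries~\ref{cor:C} and~\ref{cor:D}. Since the excess depends only on the
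Dynkin diagram, we may take all groups to be simply connected.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Degrees up to seven}
The table in Theorem~\ref{thm:A} follows from:

\begin{thm}   \label{thm:seven}
 The diagrams $G_2$, $F_4$ and $E_6$ have excess at least $2$. Moreover
 $\eps(E_7)\ge1$ and $\eps(E_8)\ge0$.
\end{thm}

\begin{proof}
Let $S$ be of exceptional type and $0\le\tau\le2$. Then $t(G)\ge\tau$ by
Proposition~\ref{prop:St}(a), and $w(\emptyset)\ge12$. So
Corollary~\ref{cor:cube}(b) with $K=S$ shows:
\begin{equation}   \label{eq:step}
 \text{if $\eps(J)\ge\tau+1$ for all connected $J\subsetneq S$, then
 $\eps(S)\ge\tau$.}
\end{equation}
The diagrams $A_m$, $B_2$, $B_3$, $C_3$ and $D_m$ have excess at least $3$, by
Proposition~\ref{prop:known}, Lemma~\ref{lem:C3} and Theorem~\ref{thm:spin}. So
(\ref{eq:step}) applies with $\tau=2$ to $G_2$, $F_4$ and $E_6$, then with
$\tau=1$ to $E_7$, and then with $\tau=0$ to $E_8$.
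\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Degree eight}
To gain one more degree we use the normaliser of the Levi subgroup of type $D_4$
in $E_6$.

\begin{thm}   \label{thm:eight}
 If $\ell\ne3$, then $\eps(E_6)\ge3$, $\eps(E_7)\ge2$ and $\eps(E_8)\ge1$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:seven} and~(\ref{eq:step}) it suffices to show that
$\Xi_8(G)=0$ for $G$ of type $E_6$. Let $K=\{2,3,4,5\}$, of type $D_4$, and set
$$L:=L_K,\qquad M_1:=L_{K\cup\{1\}},\qquad M_2:=L_{K\cup\{6\}}.$$
The groups $M_1$ and $M_2$ have type $D_5$. All four subsets of $S$ containing
$K$ are connected. If $I\not\supseteq K$, then the components of $I$ have type
$A$, and $I^\perp\ne\emptyset$ when $|I|=1$. So $w(I)\ge4$ by
Remark~\ref{rem:use}(b) and Proposition~\ref{prop:known}(a). Since $t(G)\ge3$,
Corollary~\ref{cor:cube}(b) applies with $\tau=3$. If $Y$ denotes the homotopy
pushout of
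$$\cX(M_1)\longleftarrow\cX(L)\lra\cX(M_2),$$
it says that the cone of $Y\to\cX(G)$ is $9$-connective. So $H_8(Y)\to\Xi_8(G)$
is surjective. By Theorem~\ref{thm:spin} and Lemma~\ref{lem:ext}(c) we have
$e(M_i)\ge9$ and $e(L)\ge7$. Hence the Mayer--Vietoris boundary map
$$H_8(Y)\lra V:=\Xi_7(L)$$
is an isomorphism.

Let $N=N_G(L)$ and $N_i=N\cap M_i$. Then $N/L$ is the symmetric group of
degree~$3$ (see \cite{Ho80}). Each $N_i/L$ is generated by an involution
$\sigma_i$, whose representatives act on $G_K=\Spin_8$ as a graph automorphism
of order $2$ times an inner automorphism. Let $\SO_8$ be the quotient of $G_K$
on which this graph automorphism is induced by an element of $\OO_8$. By
Lemma~\ref{lem:ext}(b) and~(c) there are $\sigma_i$-equivariant isomorphisms
$V\cong\Xi_7(\Spin_8)\cong\Xi_7(\SO_8)$. As all exotic homology of these groups
vanishes in lower degrees, Lemma~\ref{lem:ext}(a) and
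Proposition~\ref{prop:known}(b) give
\begin{equation}   \label{eq:coinv}
 \Xi_7(N_i)\cong V/(\sigma_i-1)V\cong\Xi_7(\OO_8)=0\qquad\text{for }i=1,2.
\end{equation}

If $\ell=2$, then $V=(\sigma_1-1)V=(\sigma_1-1)^2V=0$, and so $\Xi_8(G)=0$.

Now let $\ell\ge5$, and let $Y'$ be the homotopy pushout of
$\cX(N_1)\leftarrow\cX(L)\to\cX(N_2)$. By~(\ref{eq:coinv}) its boundary map
$H_8(Y')\to V$ is surjective. So $H_8(Y')\to H_8(Y)$ is surjective, and hence so
is the composite $H_8(Y')\to\Xi_8(G)$. This composite factors through
$\Xi_8(N)$, since $N$ contains $N_1$ and $N_2$. As $|N/L|=6$ is prime to $\ell$,
the map $\Xi_8(L)\to\Xi_8(N)$ is surjective by Lemma~\ref{lem:ext}(a). Therefore
$\Xi_8(L)\to\Xi_8(G)$ is surjective. But this map factors through
$\Xi_8(M_1)=0$.
\end{proof}

This completes the proof of Theorem~\ref{thm:A}.

\begin{rem}   \label{rem:three}
 For $\ell=3$ the proof still shows that $\Xi_8(E_6)$ is a quotient of
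 $V\cong\Xi_7(\Spin_8)$, and that $N/L$ acts on $V$ by the sign character. The
 last step fails because the sign module of the symmetric group of degree~$3$
 has non-zero first homology over $\FF_3$. The missing case of
 Corollary~\ref{cor:C} would follow from $\Xi_7(\Spin_8)=0$ for $\ell=3$, which
 we have not proved.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
The conjecture holds in degrees up to the rank as soon as the excess is
positive. For types $A$, $B$ and $C$ this is Proposition~\ref{prop:known}, for
type $D$ it is Theorem~\ref{thm:spin}, and for $G_2$, $F_4$, $E_6$ and $E_7$ it
is Theorem~\ref{thm:seven}. For $E_8$ use Theorems~\ref{thm:seven}
and~\ref{thm:eight}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
By Theorem~\ref{thm:seven}, the cone of $BG^\delta\to BG(\CC)$ has no reduced
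$\FF_\ell$-homology in degrees at most $8$, for every prime $\ell$. The same then
holds with coefficients in $\QQ/\ZZ$. So
$H_d(G^\delta;\QQ/\ZZ)\to H_d(BG(\CC);\QQ/\ZZ)$ is bijective for $d\le7$.
Consider the exact sequence
$$0\to H_d(G^\delta;\ZZ)\otimes\QQ/\ZZ\to H_d(G^\delta;\QQ/\ZZ)\to
  H_{d-1}(G^\delta;\ZZ)_{\rm tors}\to0.$$
Its first term is the image of $H_d(G^\delta;\QQ)$. For $d>0$ the latter maps to
zero in $H_d(BG(\CC);\QQ)$ by Chern--Weil theory (see \cite{Mi83}). So for
$1\le d\le7$ the first term vanishes. Thus $H_d(G^\delta;\ZZ)$ is divisible
modulo torsion, and
$H_{d-1}(G^\delta;\ZZ)_{\rm tors}\cong H_d(BG(\CC);\QQ/\ZZ)$.

By \cite{BS58} we have $\pi_i(G(\CC))=0$ for $4\le i\le8$. So up to degree~$7$
the space $BG(\CC)$ has the integral homology of $K(\ZZ,4)$, whose only non-zero
reduced groups in this range are $\ZZ$ in degree~$4$ and $\ZZ/2\ZZ$ in
degree~$6$. This gives the torsion subgroups as stated. They are direct
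summands, being divisible or finite.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
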